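\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\w}{\omega}

\title{The topological expansion of the convergent Cauchy matrix chain\\ at a branch point of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prats Ferrer found residue formulas for the formal expansion of the Cauchy two-matrix model when both spectra reach the origin, so that three sheets of the spectral curve meet there. We prove the expansion for the convergent integral, and for a chain of any number $p$ of matrices, where $p+1$ sheets meet. Away from critical points, the correlators have an expansion to all orders in $1/N$, for every $\beta>0$ and any number of cuts. For $\beta=2$ the coefficients obey the Bouchard--Eynard recursion. For $\beta=2$, one cut and polynomial potentials we also obtain the whole expansion of the partition function, with no undetermined constant.
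\end{abstract}

\tableofcontents

\section{Introduction}

The $1/N$ expansion of a matrix model can be treated as a formal series, whose coefficients one wants to compute. It can also be treated as the asymptotic expansion of a convergent integral, and then its existence has to be proved. When the spectral curve has simple branch points both problems are well understood. The coefficients are given by the recursion of Eynard and Orantin \cite{EO}, and existence was proved in increasing generality in \cite{APS,EM,BG1,BG2,BGK}.

The Cauchy two-matrix model \cite{BGS} leads outside this setting. It belongs to a chain of $p$ positive Hermitian $N\times N$ matrices \cite{BB}, with law proportional to
\begin{equation}\label{eq:chain}
\frac{e^{-N\operatorname{tr}(V_1(M_1)+\dots+V_p(M_p))}}{\det(M_1+M_2)^N\cdots\det(M_{p-1}+M_p)^N}\;dM_1\cdots dM_p .
\end{equation}
When all the spectra reach the origin, the densities diverge like $x^{-p/(p+1)}$ and $p+1$ sheets of the spectral curve meet at one point. For $p=2$ the formal expansion was computed by Bertola and Prats Ferrer \cite{BP} for spectra away from the origin. Prats Ferrer \cite{PF} then treated the point where three sheets meet, and found that the recursion acquires a new vertex. He left higher orders open.

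The algebraic side of that question has been settled. The recursion was defined for any ramification in \cite{BHLMR,BE}, shown to be consistent for the present type of point in \cite{BBCCN}, and developed further in \cite{BBCKS,BBKN}. These papers start from a curve and do not address the asymptotics of \eqref{eq:chain}. On the analytic side, the closest general theorem is that of Borot, Guionnet and Kozlowski \cite{BGK}. It requires the interaction to be analytic apart from the Coulomb repulsion, and this fails for $\log(x+y)$ at the origin. The discrete ensembles of \cite{BGG} have several groups of particles, but on disjoint segments. For \eqref{eq:chain} with touching spectra, there are exact formulas for linear potentials and $p=2$ \cite{BGS2}, and hard edge limits for linear potentials and $p=3$ \cite{BB}. We know of no earlier proof of the $1/N$ expansion for general potentials, even for $p=2$.

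In this work we prove that the expansion exists for every $p$, and we compute it. Theorem \ref{th:A} treats the correlators. Theorem \ref{th:B} treats the partition function; for \eqref{eq:chain}, written as an integral over the eigenvalues, it reads
\[
\log Z_N\sim N^2F_0+pN\log 2\pi+\frac{p(p+3)}2\Big(\zeta'(-1)-\frac{\log N}{12}\Big)+F_1+\sum_{g\ge2}N^{2-2g}F_g ,
\]
with $F_1$ in closed form and $F_g$ given by a residue formula. Both theorems assume that the model is not critical. We show that this is automatic for a large class of potentials, including all non-constant polynomials with non-negative coefficients.

Several ingredients are borrowed. Loop equations in Miura form, and bilinear identities, go back to the conformal and quiver matrix models \cite{KMMMP,Kos,CKR}. The scheme of a rough bound improved by loop equations is that of \cite{BG1}, and the smearing of particles behind the rough bound follows \cite{MMS}. The treatment of $F_g$ by the operator $H$ follows \cite{EO,PF}. What has to be added is a concentration bound that survives the attraction at the origin, an inversion of the loop equations by gluing local solutions, and a way to fix the constants without an exactly solvable chain of equal sizes.

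The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:model} defines the model and states the results.
\item Section \ref{s:loop} gives the loop equations and the local structure of the curve.
\item Section \ref{s:sol} solves the loop equations to all orders and derives the residue formula.
\item Section \ref{s:free} expands the free energy.
\item Appendix \ref{a:conc} proves the rough bounds, Appendix \ref{a:reg} proves the criterion for regularity, and Appendix \ref{a:comp} contains two computations.
\end{itemize}

\section{The Cauchy matrix chain}\label{s:model}

\subsection{The model}

Fix $p\ge1$ and $\theta=\beta/2>0$, and put $r=p+1$ and $\hbar=1/N$. We change the sign of the eigenvalues of every second matrix. For $j=1,\dots,p$, let $A_j$ be a finite union of disjoint closed intervals $A_{j,0},A_{j,1},\dots$ in the half-line $(-1)^{j-1}[0,\infty)$, with $0\in A_{j,0}$. The last interval may be unbounded. Let $V_j$ be real analytic near $A_j$.

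The set $\Lambda_j$ of particles of species $j$ has $N\epsilon_{j,k}$ points in $A_{j,k}$. The filling fractions $\epsilon_{j,k}>0$ are fixed, and $N\to\infty$ along values that make these numbers integers. Put $t_j=\sum_k\epsilon_{j,k}$. The species $j=0$ and $j=r$ are empty. The partition function is
\begin{equation}\label{eq:Z}
Z_N=\frac1{\prod_{j,k}(N\epsilon_{j,k})!}\int\prod_{j=1}^p\bigg(\frac{|\Delta(\Lambda_j)|^{2\theta}}{\prod_{\lambda\in\Lambda_j,\,\lambda'\in\Lambda_{j+1}}|\lambda-\lambda'|^{\theta}}\prod_{\lambda\in\Lambda_j}|\lambda|^{a_j}e^{-\theta NV_j(\lambda)}\,d\lambda\bigg),
\end{equation}
where $\Delta$ is the Vandermonde determinant. Averages are denoted by $\langle\cdot\rangle$. For $\theta=1$, $a_j=0$, $t_j=1$ and $A_j$ a half-line, this is the eigenvalue form of \eqref{eq:chain} \cite{BB}. We assume
\begin{equation}\label{eq:conv}
\theta+\sum_{j=k}^l(a_j+1-\theta)>0\qquad(1\le k\le l\le p).
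\end{equation}
This is necessary for convergence, as one sees by scaling to $0$ one particle of each species $k,\dots,l$.

Let $I(\nu,\nu')=-\iint\log|s-s'|\,d\nu(s)d\nu'(s')$ and $I(\nu)=I(\nu,\nu)$. The energy of $\mu=(\mu_1,\dots,\mu_p)$ is
\[
\cE(\mu)=\cQ(\mu)+\sum_j\int V_j\,d\mu_j,\qquad \cQ(\mu)=\frac12\sum_{i=0}^pI(\mu_{i+1}-\mu_i).
\]
We call the model \emph{regular} if there are measures $\mu_j$ on $A_j$, with $\mu_j(A_{j,k})=\epsilon_{j,k}$, and constants $\ell_{j,k}$ such that:
\begin{itemize}
\item[(R1)] The support $S_j$ of $\mu_j$ meets each $A_{j,k}$ in one compact interval, and $0\in S_j$. The other endpoints, called soft edges, are interior points of $A_j$.
\item[(R2)] $\mu_j$ has a density $\rho_j$ that is continuous and positive inside $S_j$, vanishes like a square root at the soft edges, and is comparable to $|x|^{-p/r}$ near $0$.
\item[(R3)] The function defined on $A_{j,k}$ by
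\[
\phi_j(x)=V_j(x)-\int\log|x-s|\,d(2\mu_j-\mu_{j-1}-\mu_{j+1})(s)-\ell_{j,k}
\]
vanishes on $S_j$ and is positive on $A_j\setminus S_j$. If $A_j$ is unbounded, $\liminf_{|x|\to\infty}\phi_j(x)/\log|x|>0$.
\end{itemize}
By convexity, $\mu$ then minimizes $\cE$ at the given filling fractions.

\begin{proposition}\label{pr:reg}
Let each $A_j$ be a half-line. Suppose that $xV_j'(x)$ is a non-decreasing function of $|x|$, whose limit at infinity (possibly infinite) exceeds $2t_j-t_{j-1}-t_{j+1}$. Then the model is regular.
\end{proposition}

\subsection{The spectral curve}

Take $r$ copies of the Riemann sphere, numbered $0,\dots,p$, and glue sheets $j-1$ and $j$ crosswise along $S_j$. The result is a compact surface $\Sigma$ with a projection $x$. It has a simple ramification point at each soft edge, and one point $\alpha_0$ over the origin, where $x^{1/r}$ is a local coordinate. The point at infinity of sheet $i$ is $\infty_i$.

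The $\mathcal A$-cycles are the loops on sheet $j-1$ around the cuts $S_j\cap A_{j,k}$, $k\ge1$. Their number is the genus of $\Sigma$. Let $B$ be the fundamental bidifferential with vanishing $\mathcal A$-periods, and let $dS_{q,o}=\int_o^qB$. Define
\[
W_j(x)=\frac1N\sum_{\lambda\in\Lambda_j}\frac1{x-\lambda},\qquad w_j(x)=\int\frac{d\mu_j(s)}{x-s},\qquad \xi_i=N(W_{i+1}-w_{i+1})-N(W_i-w_i).
\]
Near a real point $x_0$, choose holomorphic functions $u_i$ such that $u_{j-1}-u_j=V_j'$ whenever $x_0\in A_j$, and put
\[
y_i=w_{i+1}-w_i-u_i .
\]
We regard $\xi_i$ and $y_i$ as the values on sheet $i$ of functions $\xi$ and $y$. Finally, define numbers $\sigma_0,\dots,\sigma_p$ by $\sigma_{j-1}-\sigma_j=a_j/\theta$ and $\sum_i\sigma_i=0$.

\subsection{Results}

Let $K_n(x_1,\dots,x_n)$ be the joint cumulant of $\xi_{i_1}(x_1),\dots,\xi_{i_n}(x_n)$, for non-real $x_l$. The sheet indices are usually omitted. Put $d(x)=\min(1,|\Im x|)$ and
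\[
\|f\|_m=\sup\ \big(\min_ld(x_l)\big)^m\,|f(x_1,\dots,x_n)| .
\]
We write $f\sim\sum_k\hbar^kf^{[k]}$ if for every $k$ there is an $m$ such that the terms up to order $k$ have finite norm and the remainder is $O(\hbar^{k+1})$ in $\|\cdot\|_m$.

For $q$ near a ramification point $\alpha$, let $\mathfrak f_\alpha(q)$ be the set of the other points near $\alpha$ with the same projection, and put $\w(q',q)=(y(q')-y(q))\,dx(q)$. The $k$-th elementary symmetric polynomial is $e_k$.

\begin{theorem}\label{th:A}
Let the model be regular.

\emph{(a)} For every $n\ge1$ there is an expansion $K_n\sim\sum_{k\ge\max(0,n-2)}\hbar^kK_n^{[k]}$. Moreover
\[
\theta K_2^{[0]}dx_1dx_2=B-\delta_{i_1i_2}\frac{dx_1dx_2}{(x_1-x_2)^2}.
\]

\emph{(b)} Let $\theta=1$. Put $\w_{0,2}=B$ and $\w_{1/2,1}=(K_1^{[0]}+\sigma_i/x)\,dx$. For $g\in\frac12\mathbb Z_{\ge0}$ with $2g-2+n>0$, put $\w_{g,n}=K_n^{[2g-2+n]}dx_1\cdots dx_n$. Then $\w_{1/2,1}$ is the normalized differential of the third kind with residue $-\sigma_i$ at $\infty_i$. The forms with $2g-2+n>0$ are meromorphic on $\Sigma^n$, have poles only at ramification points, and are given by
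\begin{multline}\label{eq:TR}
\w_{g,n+1}(q_0,J)=-\sum_\alpha\Res_{q\to\alpha}dS_{q,o}(q_0)\bigg[\sum_{\emptyset\ne Z\subset\mathfrak f_\alpha(q)}\frac{\mathcal W_g(\{q\}\cup Z;J)}{\prod_{q'\in Z}\w(q',q)}\\
-\delta_{\alpha,\alpha_0}\delta_{n,0}\,\frac{e_{2g}(\sigma)\,(-y(q))^{r-2g}\,dx(q)^r}{x(q)^{2g}\prod_{q'\in\mathfrak f_\alpha(q)}\w(q',q)}\bigg].
\end{multline}
Here $J$ is a set of $n$ points, and
\begin{equation}\label{eq:W}
\mathcal W_g(Z;J)=\sum\ \prod_{k=1}^{\ell}\w_{g_k,|Z_k|+|J_k|}(Z_k,J_k).
\end{equation}
The sum runs over the partitions $\{Z_1,\dots,Z_\ell\}$ of $Z$ into non-empty sets, the decompositions $J=J_1\sqcup\dots\sqcup J_\ell$, and the $g_k$ with $\sum g_k=g+\ell-|Z|$. Terms with a factor $\w_{0,1}$ are left out.
\end{theorem}

If all $a_j$ vanish, the second line of \eqref{eq:TR} is absent and only integers $g$ occur. The formula is then the recursion of \cite{BHLMR,BE}. For $p=2$ it is the formula of \cite{PF}, where $y$ has the opposite sign. The second line is a shift of the kind introduced in \cite{BBKN}.

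For the next theorem each $A_j$ is an interval, so $\Sigma$ is a sphere. Choose a global coordinate $z$ with $1/x=X(z)=\pm\prod_{i=0}^p(z-z_i)$, where $z_i$ is the point $\infty_i$. Put $v=xy$ and $c=\lim_{z\to\infty}zv(z)$.

\begin{theorem}\label{th:B}
Let $\theta=1$ and $a_j=0$. Let each $A_j$ be an interval and each $V_j$ a polynomial, and let the model be regular. Then, to all orders,
\begin{equation}\label{eq:logZ}
\log Z_N\sim N^2F_0+N\log(2\pi)\sum_jt_j+\frac{p(p+3)}2\Big(\zeta'(-1)-\frac{\log N}{12}\Big)+F_1+\sum_{g\ge2}N^{2-2g}F_g .
\end{equation}
Here $\zeta$ is Riemann's function, $F_0=-\cE(\mu)$, and
\begin{equation}\label{eq:Fg}
F_1=-\frac1{24}\log\bigg|\frac{c^{\,r^2-1}}{r^{r+2}}\prod_{\alpha\ne\alpha_0}x(\alpha)\frac{dv}{dz}(\alpha)\bigg|,\qquad
F_g=\frac1{2-2g}\sum_\alpha\Res_{q\to\alpha}\Phi(q)\,\w_{g,1}(q)\quad(g\ge2),
\end{equation}
where $d\Phi=y\,dx$.
\end{theorem}

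For $p=2$ the exponent $r^2-1=8$ is the one found in \cite{PF}. As a check, take $p=2$, $t_j=1$ and $V_j=|x|$ on half-lines. The curve is $x=v^3/(v^2-1)$, and \eqref{eq:Fg} gives $F_1=\frac1{12}\log2$. This agrees with the exact value $Z_N=N^{-N^2}G(N+1)^6/G(2N+1)$ \cite{BGS2}, where $G$ is the Barnes function.

\section{Loop equations and spectral curve}\label{s:loop}

\subsection{Rough bounds}

The following estimates are proved in Appendix \ref{a:conc}.

\begin{proposition}\label{pr:conc}
In a regular model, $\log Z_N=-\theta N^2\cE(\mu)+O(N\log N)$. For each $\varepsilon>0$, the probability that some particle of species $j$ lies at distance at least $\varepsilon$ from $S_j$ is exponentially small in $N$. If the $A_j$ are compact, then for all $n$
\[
\langle|\xi_i(x)|^n\rangle^{1/n}\le C_n\sqrt{N\log N}\;d(x)^{-2}.
\]
\end{proposition}

Always $|\xi_i(x)|\le CN/d(x)$. So truncating the $A_j$ changes $\log Z_N$ and $K_n$ by exponentially small amounts. \emph{We assume from now on that the $A_j$ are compact}, and we draw the $\mathcal A$-cycles around the intervals $A_{j,k}$. Then $\xi\,dx$ has vanishing $\mathcal A$-periods, and $\xi_i=O(x^{-2})$ at infinity.

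We often use the following standard fact.

\begin{lemma}\label{le:growth}
Let $f$ be holomorphic in a disc of radius $\rho$ with real centre $x_0$, and let $|f|\le|\Im x|^{-m}$. Then $|f|\le C_m\rho^{-m}$ in the concentric disc of radius $\rho/2$.
\end{lemma}

\begin{proof}
We may shrink the disc slightly. On its boundary $|(x-x_0)^2-\rho^2|=2\rho|\Im x|$. Apply the maximum principle to $((x-x_0)^2-\rho^2)^mf$.
\end{proof}

\subsection{The loop equations}

At a real point $x_0$, join sheets $j-1$ and $j$ if $x_0\in S_j$. We call the resulting classes of sheets \emph{blocks}. At the origin there is a single block, of size $r$. Elsewhere the blocks have size $1$ or $2$, because neighbouring species lie on opposite half-lines.

Let $Q$ be a small open square centred at $x_0$, and put $Q^\delta=Q\cap\{|\Im x|<\delta\}$. Fix non-real points $x_1,\dots,x_n$ on sheets $i_1,\dots,i_n$, and let $\delta\le\frac12\min_ld(x_l)$. Introduce
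\[
F=\exp\sum_l\tau_l\,\xi_{i_l}(x_l),\qquad
\Xi_i(x)=\xi_i(x)+\frac{\sigma_i}x+\frac1\theta\sum_{l:\,i_l=i}\frac{\tau_l}{(x-x_l)^2},\qquad Y_i=y_i+\hbar\,\Xi_i .
\]
Let $\fb=\hbar(1-1/\theta)$, and let $\sD$ be a symbol with $\sD f=f\sD+\fb f'$. For a block $\cI$ of size $s\ge2$, define $E_0=1,E_1,\dots,E_s$ by
\begin{equation}\label{eq:miura}
\prod_{i\in\cI}(\sD+Y_i)=\sum_{k=0}^sE_k\,\sD^{s-k},
\end{equation}
with $i$ increasing from left to right. Then $E_k$ is a homogeneous polynomial of degree $k$ in $\fb$, the $Y_i$ and their derivatives. It equals $e_k(Y)$ when $\fb=0$. For the block at the origin, let $\hbar^kc_kx^{-k}$ be the value of $E_k$ at $Y_i=\hbar\sigma_i/x$. Thus $c_1=0$, and $c_k=e_k(\sigma)$ if $\theta=1$.

\begin{lemma}\label{le:loop}
Let $1\le k\le s$. If $x_0\ne0$, then $\langle E_kF\rangle$ extends holomorphically to $Q^\delta$. If $x_0=0$, then $x^{k-1}\langle(E_k-\hbar^kc_kx^{-k})F\rangle$ does.
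\end{lemma}

\begin{proof}
Write $Y_i=W_{i+1}-W_i-\hat u_i$, and $F=\prod F_j$ with $F_j$ depending only on $\Lambda_j$. By the definition of $\Xi$, the function $\hat u_{j-1}-\hat u_j$ is the derivative of the potential of species $j$ after $|\lambda|^{a_j}$ and $F_j$ have been absorbed into it.

Let $j-1,j\in\cI$, and let $x_*\ne0$ be a point of $Q\cap A_j$. Freeze the other species. Then species $j$ is a $\beta$-ensemble. The derivative of its potential is $U'=\hat u_{j-1}-\hat u_j+W_{j-1}+W_{j+1}$, which is holomorphic near $x_*$.

Take a smooth $\chi$, supported in the interior of $A_j$ and equal to $1$ near $x_*$. Integrate by parts against the vector field $\chi(\lambda)/(x-\lambda)$. There are no boundary terms. Apart from terms that are holomorphic in $x$ near $x_*$, the divergence is
\[
\theta N^2\big(W_j^2+\fb W_j'-U'W_j\big).
\]
So the conditional average of this expression times $F_j$ is holomorphic near $x_*$. Its bound does not depend on the frozen particles, since $\chi$ vanishes near $0$. Now
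\[
(\sD+Y_{j-1})(\sD+Y_j)=\sD^2+(Y_{j-1}+Y_j)\sD+Y_{j-1}Y_j+\fb Y_j' .
\]
Here $Y_{j-1}+Y_j$ does not involve $W_j$, and $Y_{j-1}Y_j+\fb Y_j'$ equals $-(W_j^2+\fb W_j'-U'W_j)$ plus terms without $W_j$. Hence the conditional average of this operator times $F_j$ has holomorphic coefficients near $x_*$. This proves the case $x_0\ne0$.

Let $x_0=0$ and $x_*>0$. Freeze the even species. The odd species are then independent. Group the factors of \eqref{eq:miura} into the pairs $(j-1,j)$ with $j$ odd; a factor left over is holomorphic near $x_*$. The conditional average of the product is the product of the conditional averages, so $\langle E_kF\rangle$ is holomorphic at $x_*$. For $x_*<0$, exchange the parities.

Thus $\langle E_kF\rangle$ has an isolated singularity at $0$. At fixed $N$ it is $O(|\Im x|^{-k})$, and hence $O(|x|^{-k})$ by Lemma \ref{le:growth}. As $x\to0$ on the imaginary axis, $x^{l+1}W_j^{(l)}(x)$ is bounded and tends to $0$ almost surely, for every $l\ge0$. By dominated convergence, $x^k\langle E_kF\rangle\to\hbar^kc_k\langle F\rangle$.
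\end{proof}

\subsection{Local structure of the curve}

\begin{lemma}\label{le:curve}
Let $\mu$ minimize $\cE$ and have finite logarithmic moments. Then $y_{j-1}+y_j$ and $y_{j-1}y_j$ are holomorphic at the interior points of $A_j$, and $y_i=O(|x|^{-p/r})$ near $0$.
\end{lemma}

\begin{proof}
The energy is stationary when $\mu_j$ is moved along the vector field of the last proof. This says that $w_j^2-(V_j'+w_{j-1}+w_{j+1})w_j$ is holomorphic near $x_*$, which is the first claim. Grouping the factors in pairs shows that $e_k(y)$ is holomorphic in a punctured disc at $0$. The $\mu_j$ have no atoms, so the end of the last proof gives $e_k(y)=O(x^{1-k})$. Finally, $|y_i|\le2\max_k|e_k(y)|^{1/k}$.
\end{proof}

By Stieltjes inversion, the holomorphic function $(y_{j-1}-y_j)^2$ equals $-4\pi^2\rho_j^2$ on $S_j\setminus\{0\}$. In a regular model it has no zero inside $S_j$ and a simple zero at each soft edge. It follows that $y$ continues across the cuts to a meromorphic function on the part of $\Sigma$ that corresponds to a block. By (R2), its pole at $\alpha_0$ has order exactly $p$. Since $p$ is prime to $r$, all the differences $y_i-y_{i'}$ have a pole of order $p$ there.

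We take each square $Q$ so small that the following holds in its closure. The values of $y$ within a block are distinct away from $x_0$, there is no branch point other than $x_0$, and $S_j$ is met only if $x_0\in S_j$.

\section{Solution of the loop equations}\label{s:sol}

\subsection{Contribution of one block}\label{s:block}

For $i$ in a block $\cI$ of size $s\ge2$, put
\begin{equation}\label{eq:h}
h_i=\frac{N}{\prod_{i'\in\cI\setminus\{i\}}(y_{i'}-y_i)}\bigg((-y_i)^s+\sum_{k=1}^s\big(E_k-\delta_{x_0,0}\,\hbar^kc_kx^{-k}\big)(-y_i)^{s-k}\bigg).
\end{equation}
\emph{The form $\langle hF\rangle\,dx$ is holomorphic on the part of $\Sigma$ that lies over $Q^\delta$ and belongs to $\cI$.} Inside a cut this is immediate from Lemma \ref{le:loop}. At a soft edge, the zero of $dx$ cancels that of the denominator. At $\alpha_0$, the term of index $k\ge1$ has order at least
\[
-r(k-1)-p(r-k)+p^2+p=r-k\ge0
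\]
in $x^{1/r}$, and the first term has order $-pr+p^2+p=0$.

Now insert $Y=y+\hbar\Xi$. Since $\sum_ke_k(Y)(-y_i)^{s-k}=\prod_{i'}(Y_{i'}-y_i)$, we get
\begin{equation}\label{eq:hR}
h_i=\Xi_i+\sum_{\nu=0}^{s-1}\hbar^\nu R_{i,\nu}.
\end{equation}
Here $R_{i,0}$ does not involve $\Xi$, and $R_{i,\nu}$ is a polynomial of degree at most $\nu+1$ in the $\Xi_{i'}$ and their derivatives. The coefficients do not depend on $N$, and they are bounded on $Q\setminus\R$ by a power of $1/d(x)$. For $\theta=1$,
\begin{equation}\label{eq:h1}
h_i=\Xi_i\prod_{i'\in\cI\setminus\{i\}}\Big(1+\frac{\hbar\,\Xi_{i'}}{y_{i'}-y_i}\Big)-\delta_{x_0,0}\sum_{k=2}^r\frac{\hbar^{k-1}e_k(\sigma)(-y_i)^{r-k}}{x^k\prod_{i'\ne i}(y_{i'}-y_i)} .
\end{equation}

\subsection{Gluing the local solutions}

Sheets in different blocks may carry the same value of $y$, so we do not attempt one global formula like \eqref{eq:h}. We glue the local ones instead.

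Choose $R$ with all $A_j\subset(-R,R)$. Cover the real line by the half-planes $\pm\Re x>R$ and finitely many of the squares $Q$. No branch point lies in two members of the cover. Let $\delta_0\le1$ be smaller than the half-sides of the squares.

\begin{lemma}\label{le:glue}
Let $f_i$ be holomorphic outside $A_i\cup A_{i+1}$ and $O(x^{-2})$ at infinity, and let $f\,dx$ have vanishing $\mathcal A$-periods. Let $\delta\le\delta_0$ and $m\ge0$. Suppose that for each square $Q$ there is a holomorphic function $f_Q$ on $x^{-1}(Q^\delta\setminus\R)$ such that $|f_Q|\le\varepsilon\, d(x)^{-m}$ and $(f-f_Q)\,dx$ extends holomorphically to $x^{-1}(Q^\delta)$. Then
\[
\|f\|_{m+1}\le C_m\,\varepsilon\,\delta^{-m-1}.
\]
\end{lemma}

\begin{proof}
Put $f_Q=0$ for the two half-planes. Take a smooth partition of unity $\chi_Q(\Re x)$ subordinate to the cover. Take a cutoff $\psi(\Im x)$ that equals $1$ on $[-\delta/4,\delta/4]$, vanishes outside $[-\delta/2,\delta/2]$, and has $|\psi'|\le C/\delta$. The form
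\[
\eta=\Big(f-\psi\sum_Q\chi_Qf_Q\Big)dx
\]
is smooth on $\Sigma$, and $\bar\partial\eta=-\sum_Q\bar\partial(\psi\chi_Q)\wedge f_Q\,dx$.

Where $|\Im x|\ge\delta/4$, this is $O(\varepsilon\delta^{-m-1})$. Where $|\Im x|<\delta/4$, use $\sum\bar\partial\chi_Q=0$ to write it in terms of differences $f_Q-f_{Q'}$ on overlaps. These differences are holomorphic across the real axis, so they are $O(\varepsilon\delta^{-m})$ by Lemma \ref{le:growth}.

An $\mathcal A$-cycle meets the real axis at points where $f$ is holomorphic. There $f_Q$ is holomorphic too, and the same lemma shows that the $\mathcal A$-periods of $\eta$ are $O(\varepsilon\delta^{-m})$.

On a compact surface, a smooth $(1,0)$-form is bounded by a constant times the supremum of its $\bar\partial$ plus its $\mathcal A$-periods. Indeed, one solves the $\bar\partial$-equation with an integrable Cauchy kernel, and the holomorphic remainder is determined by its $\mathcal A$-periods. So $\eta=O(\varepsilon\delta^{-m-1})$. Division by $dx$ costs at most a factor $C/d(x)$.
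\end{proof}

\subsection{Existence of the expansion}

Let $M_n=\langle\xi(x_1)\cdots\xi(x_n)\rangle$, with $M_0=1$. We apply Lemma \ref{le:glue} to $f(x)=M_{n+1}(x,x_1,\dots,x_n)$, with $\delta=\min(\delta_0,\frac12\min_ld(x_l))$.

On a sheet that forms a block by itself, let $f_Q$ be the contribution to $f$ of the terms $\pm1/(x-\lambda)$ with $\lambda\in\overline Q$. It is exponentially small by Proposition \ref{pr:conc}.

On a larger block, let $f-f_Q$ be the coefficient of $\tau_1\cdots\tau_n$ in $\langle hF\rangle$. By \eqref{eq:hR}, $f_Q$ is a finite linear combination of terms
\begin{equation}\label{eq:terms}
M_{n'}\quad(n'\le n),\qquad\qquad \hbar^\nu M_{n'}\quad(1\le\nu\le p,\ \ n'\le n+1+\nu).
\end{equation}
These are evaluated at copies of $x$ and at some of the $x_l$, and they may be differentiated. The coefficients are independent of $N$ and bounded by powers of $1/d(x)$ and $1/\delta$. Derivatives are controlled by Cauchy's estimate, at the cost of increasing $m$.

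\paragraph{Boundedness.} Consider the following statement $(P_\gamma)$: for every $n$ there is an $m$ with
\[
\|M_n\|_m=O\big(1+N^{2n/3-\gamma}\big).
\]
Proposition \ref{pr:conc} gives $(P_0)$. If $(P_\gamma)$ holds, every term in \eqref{eq:terms} is $O(1+N^{2(n+1)/3-\gamma-1/3})$. Lemma \ref{le:glue} then gives $(P_{\gamma+1/3})$. So each $M_n$ is bounded in some norm $\|\cdot\|_m$.

\paragraph{Expansion.} The hypotheses of Lemma \ref{le:glue} are linear in $(f,f_Q)$. They pass to limits in the norms $\|\cdot\|_m$, by Lemma \ref{le:growth} and the maximum principle. Suppose that the $f_Q$ converge at rate $O(\hbar)$. Applying the lemma to differences, we see that $f$ converges at the same rate. We can subtract the limits, multiply by $N$, and repeat. So if the $f_Q$ have an expansion to order $k$, then so does $f$.

Assume that all moments have an expansion to order $k-1$, and that $M_0,\dots,M_n$ have one to order $k$. For $k=0$ the first assumption just means boundedness. Then every term in \eqref{eq:terms} has an expansion to order $k$, and so does $M_{n+1}$. By induction, all moments have expansions to all orders. The same follows for the cumulants.

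\subsection{The residue formula}

Divide $\langle hF\rangle$ by $\langle F\rangle$, which does not depend on $x$, and take the coefficient of $\tau_1\cdots\tau_n$. The term $\Xi_i$ of \eqref{eq:hR} gives $K_{n+1}$, plus $\sigma_i/x$ if $n=0$, and plus $\theta^{-1}\delta_{ii_1}(x-x_1)^{-2}$ if $n=1$. The term $R_{i,0}$ contributes only for $n=0$. For $\nu\ge1$, the term $R_{i,\nu}$ gives products of at most $\nu+1$ cumulants, shifted in the same way. Each factor contains a copy of $x$, and the factors share the points $x_1,\dots,x_n$. All this holds order by order in $\hbar$.

For $n=1$ and order $0$, we find that $(\theta K_2^{[0]}+\delta_{ii_1}(x-x_1)^{-2})\,dx$ is meromorphic on $\Sigma$. It has a single double pole and vanishing $\mathcal A$-periods, so it is $B/dx_1$.

Next we show by induction on $k$ that $K_{n+1}^{[k]}=0$ for $k<n-1$. By the inductive hypothesis, a factor containing $n'$ of the $x_l$ has no term of order below both $k$ and $n'-1$. Since $\nu+n-(\nu+1)=n-1>k$, the terms $\hbar^\nu R_{i,\nu}$ do not contribute at order $k$. Lemma \ref{le:glue} with $\varepsilon=0$ gives the claim. This proves part (a) of Theorem \ref{th:A}.

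Let $\theta=1$ and use \eqref{eq:h1}. For $n=0$ and order $0$, we find that $\w_{1/2,1}$ is holomorphic over the finite plane. Its residues at infinity and its $\mathcal A$-periods are as stated.

At order $2g-1+n>0$, the expansion of moments in cumulants gives exactly \eqref{eq:W}. The conclusion of Section \ref{s:block} then says that
\[
\w_{g,n+1}(q,J)+[\,\cdots]\quad\text{is holomorphic in $q$ on each block},
\]
where $[\,\cdots]$ is the bracket in \eqref{eq:TR}, with $\mathfrak f_\alpha(q)$ replaced by the other points of the block over $x(q)$. For a block of size $1$ the bracket is zero. By induction on $2g+n$, the bracket is meromorphic over $Q^\delta$, with poles only at ramification points.

Hence $\w_{g,n+1}(\cdot,J)$ is meromorphic on $\Sigma$, and its polar parts are minus those of the bracket. Its $\mathcal A$-periods vanish. It has no residues, by Lemma \ref{le:loop} with $k=1$. For any such form $\eta$,
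\begin{equation}\label{eq:proj}
\eta(q_0)=\sum_\alpha\Res_{q\to\alpha}dS_{q,o}(q_0)\,\eta(q),
\end{equation}
because both sides have the same polar parts and the same $\mathcal A$-periods. This gives \eqref{eq:TR}, which in turn continues $\w_{g,n+1}$ meromorphically in all its variables. Theorem \ref{th:A} is proved. \qed

\section{Topological expansion of the free energy}\label{s:free}

We now assume the hypotheses of Theorem \ref{th:B}, with compact intervals $A_j$. The correlators determine how $\log Z_N$ depends on the potentials. A Toda equation determines its second differences in the numbers of particles. What is left is fixed by an exactly solvable chain with unequal sizes.

\subsection{Moduli of the model}

Put $m_l=t_l-t_{l+1}$, and take $u_i=U_i'$ with $U_i=V_{i+1}+\dots+V_p$. Then $y$ is a rational function of $z$. Fix a bound for the degrees of the $V_j$, and let $\cP$ be the set of regular parameters $(V,\mathbf m)$.

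Complex conjugation of each sheet is an involution of $\Sigma$, and we take $z$ real on its fixed circle. This circle leaves $\alpha_0$ along the negative axis of sheet $0$. It passes through $\infty_0,\infty_1,\dots,\infty_p$ in this order, and it meets the soft edge of $S_j$ between $\infty_{j-1}$ and $\infty_j$.

All variations $\delta$ are taken at fixed $x$, unless stated otherwise.

\begin{lemma}\label{le:moduli}
The set $\cP$ is open. The curve and the $F_g$ depend analytically on the parameters, and the estimates in Theorem \ref{th:A} are locally uniform on $\cP$.
\end{lemma}

\begin{proof}
Normalize $\sum z_i=0$. Given the $z_i$ and the $U_i$, there is one rational function $v$ that vanishes at $z=\infty$, has poles only at the $z_i$, and makes $v+xu_i(x)$ finite at $z_i$. These finite values are $-m_l$ at $z_l$ and, by the residue theorem, $\sum m_l$ at $z_0$. So $\mathbf m$ is an analytic function of the $z_i$ and $U_i$.

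Suppose that a variation of the $z_i$ alone leaves $\mathbf m$ fixed. Then $\delta(y\,dx)$ has no pole, so it is zero. At a soft edge $\alpha$ it equals $-\delta(x(\alpha))\,dy$, and $dy(\alpha)\ne0$. So the $p$ critical values of $X$ do not move. The variation of $X$ at fixed $z$ then has degree less than $p$ and $p$ zeros, so it vanishes. The implicit function theorem now gives an analytic family of curves.

For nearby parameters, the functions $w_j=\sum_{i<j}(y_i+u_i)$ are Stieltjes transforms of densities $\rho_j$, with $\phi_j=0$ on the cuts. After the prescribed behaviour at the edges is divided out, $\rho_j$ on $S_j$ and $\phi_j$ on $\overline{A_j\setminus S_j}$ are continuous and positive. These conditions are open, so $\cP$ is open.

The constant $\ell_{j,0}$ is a regularized integral of $(y_j-y_{j-1})\,dx$ from the soft edge to infinity, and $2\cE(\mu)=\sum_j(t_j\ell_{j,0}+\int V_j\,d\mu_j)$. So $F_0$ is analytic. The other $F_g$ are analytic by \eqref{eq:TR} and \eqref{eq:Fg}.

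Finally, the same squares and cutoffs serve for all nearby parameters, and the bounds on $\rho_j$, $\phi_j$ and $y$ used in the proofs are locally uniform.
\end{proof}

\subsection{Variation with respect to the moduli}

To a variation $\delta$ of the parameters associate the functional
\[
\cJ_\delta(\eta)=\sum_{i=0}^p\Res_{\infty_i}\delta U_i(x)\,\eta+\sum_{l=1}^p\delta m_l\int_{\infty_0}^{\infty_l}\eta ,
\]
with paths that avoid the ramification points. On a multidifferential it acts in one variable. Comparing poles gives $\delta(y\,dx)=\cJ_\delta B$. For $\eta$ as in \eqref{eq:proj}, it follows that
\begin{equation}\label{eq:Jres}
\cJ_\delta(\eta)=\sum_\alpha\Res_{\alpha}\,(\delta\Phi)\,\eta .
\end{equation}

\begin{lemma}\label{le:var}
We have $\delta\w_{g,n}=\cJ_\delta\,\w_{g,n+1}$. For $g\ge1$ we have $\delta F_g=\cJ_\delta\,\w_{g,1}$.
\end{lemma}

\begin{proof}
Put $\w_{0,1}=y\,dx$ and $\Omega_n=\sum_g\hbar^{2g-2+n}\w_{g,n}$. Near a ramification point $\alpha$ of order $s$, consider
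\[
\mathcal L_k(x;J)=dx^{-k}\sum_{|Z|=k}\ \sum\ \prod_i\Omega_{|Z_i|+|J_i|}(Z_i,J_i).
\]
Here $Z$ runs over subsets of the $s$ points near $\alpha$ over $x$, and the inner sum is over partitions of $Z$ and decompositions of $J$, as in \eqref{eq:W}. Lemma \ref{le:loop} says that $\mathcal L_k$ is holomorphic at a soft edge and $x^{k-1}\mathcal L_k$ is holomorphic at the origin, order by order in $\hbar$. This is known for rational $\mathbf m$ and for $J$ off the real axis, and it extends by continuity.

Consider two operations on $\mathcal L_k$. The first is $\delta$. The second adds a point to $J$ and applies $\hbar^{-1}\cJ_\delta$ in it. Both preserve the holomorphy, and both act on the products by Leibniz's rule.

Let $\eta_{g,n}=\delta\w_{g,n}-\cJ_\delta\w_{g,n+1}$. We know that $\eta_{0,1}=0$. Assume that these forms vanish for all smaller values of $2g+n$. Let $f_i\,dx$ be $\eta_{g,n}$, as a form in its first variable, on sheet $i$. The lowest order of the difference of the two operations shows that $G_k=\sum_if_i\,\partial e_k(y)/\partial y_i$ has the same holomorphy as $\mathcal L_k$. But
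\[
f_i=\frac{\sum_kG_k(-y_i)^{s-k}}{\prod_{i'\ne i}(y_{i'}-y_i)} .
\]
By the count in Section \ref{s:block}, $\eta_{g,n}$ has no pole at $\alpha$. It has no pole elsewhere, and $\Sigma$ is a sphere, so $\eta_{g,n}=0$.

Let $H$ be $\cJ_\delta$ for the dilation $\delta U=U$, $\delta\mathbf m=\mathbf m$. The dilation fixes $\Sigma$ and rescales $y$. So by \eqref{eq:TR}, $H\w_{g,n+1}=(2-2g-n)\w_{g,n}$. By \eqref{eq:Jres}, $(2-2g)F_g=H\w_{g,1}$ for $g\ge2$. Therefore
\[
(2-2g)\,\delta F_g=\cJ_\delta\w_{g,1}+\cJ_\delta H\w_{g,2}=(2-2g)\,\cJ_\delta\w_{g,1}.
\]
The case $g=1$ is computed in Appendix \ref{a:F1}.
\end{proof}

Suppose that $\delta\mathbf m=0$. Then $\delta F_0=-\sum_j\int\delta V_j\,d\mu_j$, and differentiating \eqref{eq:Z} gives $\delta\log Z_N=N^2\delta F_0+N\cJ_\delta(K_1dx)$. By Lemma \ref{le:growth}, the expansions of Theorem \ref{th:A} hold uniformly on a large circle. Hence
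\begin{equation}\label{eq:dV}
\delta\log Z_N\sim\sum_{g\ge0}N^{2-2g}\,\delta F_g\qquad(\delta\mathbf m=0).
\end{equation}

\subsection{A Toda equation}

Write $Z(\mathbf n)$ for the partition function with $n_j$ particles of species $j$, at fixed $NV$. Let $\mathbf 1_l=(1,\dots,1,0,\dots,0)$, with $l$ ones. Adding $\mathbf 1_l$ to $\mathbf n$ raises $m_l$ by $1/N$ and fixes the other $m_k$. Put $T_i=\sum_{\lambda\in\Lambda_i}\lambda-\sum_{\lambda\in\Lambda_{i+1}}\lambda$.

\begin{lemma}\label{le:toda}
For $1\le l\le p$ we have $Z(\mathbf n+\mathbf 1_l)\,Z(\mathbf n-\mathbf 1_l)=Z(\mathbf n)^2\,|\mathrm{Cov}(T_0,T_l)|$.
\end{lemma}

\begin{proof}
We may remove a neighbourhood of $0$ from each $A_j$, and pass to the limit at the end. Let
\[
\psi_i(x)=\frac{\prod_{\lambda\in\Lambda_{i+1}}(x-\lambda)}{\prod_{\lambda\in\Lambda_i}(x-\lambda)} .
\]
Put $P_l(x)=sx$ and $P_i=0$ for $i\ne l$, and define $\tilde V$ by $N(\tilde V_j-V_j)=P_{j-1}-P_j$. The change from $V$ to $\tilde V$ multiplies the weight by $e^{sT_l}$. Let $[\,\cdot\,]_{\mathbf n,V}$ denote the integral \eqref{eq:Z} with an insertion. On a large circle define
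\[
H_i=\frac1{2\pi\mathrm i}\oint e^{P_i(x)}\,[\psi_i(x)]_{\mathbf n+\mathbf 1_i,V}\,[\psi_i(x)^{-1}]_{\mathbf n-\mathbf 1_i,\tilde V}\,dx .
\]

Take residues under the integrals. In $H_j$ there are poles at the particles of species $j$ of the first factor. Separating such a particle from the others turns $\psi_j$ into $\pm e^{-NV_j}\psi_{j-1}$. So these poles contribute
\[
\pm\int_{A_j}e^{P_j-NV_j}\,[\psi_{j-1}]_{\mathbf n+\mathbf 1_{j-1},V}\,[\psi_j^{-1}]_{\mathbf n-\mathbf 1_j,\tilde V}\,dx .
\]
In $H_{j-1}$ there are poles at the particles of species $j$ of the second factor. They contribute the same integral up to sign, because $P_{j-1}-N\tilde V_j=P_j-NV_j$. There are no other poles. Hence $\sum_i\pm H_i=0$, for suitable signs that do not depend on $s$.

Now expand at infinity. For $i\ge1$ the product of the two brackets is $O(x^{-2})$. So $H_i=0$ for $i\ne0,l$, and
\[
H_l=s\,Z(\mathbf n+\mathbf 1_l)Z(\mathbf n-\mathbf 1_l)+O(s^2),\qquad H_0=-s\,Z(\mathbf n)^2\,\mathrm{Cov}(T_0,T_l)+O(s^2).
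\]
Comparing the terms linear in $s$ proves the lemma.
\end{proof}

By Theorem \ref{th:A},
\begin{equation}\label{eq:Clg}
\mathrm{Cov}(T_0,T_l)\sim\sum_{g\ge0}\hbar^{2g}C_{l,g},\qquad C_{l,g}=\Res_{q_1\to\infty_0}\Res_{q_2\to\infty_l}x(q_1)x(q_2)\,\w_{g,2}(q_1,q_2).
\end{equation}
Here $C_{l,0}\ne0$, because $B=dz\,dz'/(z-z')^2$ has no zeros.

\subsection{A solvable chain}\label{s:ref}

A \emph{reference model} is one with $V_1=x$, with $V_j=0$ for $j\ge2$, and with $m_1>\dots>m_p>0$. On half-lines it is regular, by Proposition \ref{pr:reg}. We show in Appendix \ref{a:ref} that
\begin{equation}\label{eq:ref}
Z_N=N^{-\sum_jn_j(n_j-n_{j+1})}\;\frac{\prod_lG(Nm_l+1)^r}{\prod_{k<l}G(Nm_k-Nm_l+1)},\qquad n_j=Nt_j .
\end{equation}
In this model $v=xy$ has a single pole, at $\infty_0$, where $v\sim-x$. Also $v(\infty_l)=-m_l$ and $v(\alpha_0)=0$. So $v$ is a global coordinate and
\begin{equation}\label{eq:refcurve}
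x=-\frac{v^r}{\prod_l(v+m_l)} .
\end{equation}

The soft edges are the roots of the monic polynomial $r\prod_l(v+m_l)-v\sum_l\prod_{k\ne l}(v+m_k)$. Its values at $0$ and at $-m_l$ give
\[
\prod_\alpha|v(\alpha)|=r\prod_lm_l,\qquad \prod_\alpha|v(\alpha)+m_l|=m_l\prod_{k\ne l}|m_k-m_l| .
\]
Also $z=c/v+\text{const}$, with $|c|^r=\prod_lm_l$. Substituting in \eqref{eq:Fg} gives
\begin{equation}\label{eq:F1ref}
F_1=-\frac1{12}\log\frac{\prod_lm_l^r}{\prod_{k<l}(m_k-m_l)} .
\end{equation}

Recall the expansion
\[
\log G(n+1)\sim\frac{n^2}2\log n-\frac34n^2+\frac n2\log2\pi-\frac1{12}\log n+\zeta'(-1)+\sum_{g\ge2}\frac{B_{2g}\,n^{2-2g}}{2g(2g-2)},
\]
where $B_{2g}$ are the Bernoulli numbers. In \eqref{eq:ref}, the net number of factors $G$ is $pr-\binom p2=p(p+3)/2$, and the net sum of their arguments $n$ is $2N\sum_jt_j$. The terms of order $N^2\log N$ and $N^2$ must add up to $N^2F_0$, by Proposition \ref{pr:conc}. With \eqref{eq:F1ref}, we obtain \eqref{eq:logZ} for the reference models, up to a series
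\begin{equation}\label{eq:phi}
\sum_{g\ge2}N^{2-2g}\varphi_g(\mathbf m).
\end{equation}
Each $\varphi_g$ is analytic and homogeneous of degree $2-2g$. Indeed, a dilation of $\mathbf m$ in \eqref{eq:refcurve} rescales $y\,dx$ and preserves the fibres of $x$.

\begin{lemma}\label{le:segment}
Every point of $\cP$ is joined to a reference model by a segment in $\cP$.
\end{lemma}

\begin{proof}
After a real affine change of $z$, we have $z_0=0$ and $1/x=-z\prod_l(1+m_l'z)$. The order of the points on the real circle gives $m_1'>\dots>m_p'>0$. This is \eqref{eq:refcurve} with $z=1/v$. So the reference model with parameters $\mathbf m'$ has the same supports $S_j$. At fixed supports, (R1)--(R3) are preserved by convex combinations of $(V,\mathbf m,\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

Fix $\bar g\ge2$. Let $D_N(V,\mathbf m)$ be $\log Z_N$ minus the right-hand side of \eqref{eq:logZ} truncated at $g=\bar g$. By \eqref{eq:dV}, $D_N$ is locally independent of $V$ up to $O(N^{-2\bar g})$.

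Write $\partial_l=\partial/\partial m_l$. By Lemma \ref{le:toda} and \eqref{eq:Clg}, the second difference of $D_N$ in $m_l$, with step $1/N$, is $\sum_{h<\bar g}\hbar^{2h}\mathcal R_{l,h}+O(\hbar^{2\bar g})$. The coefficients are defined by
\[
\sum_{h\ge0}\hbar^{2h}\mathcal R_{l,h}=\log\Big|\sum_g\hbar^{2g}C_{l,g}\Big|-2\sum_{g\ge0,\;k\ge1}\frac{\hbar^{2g+2k-2}}{(2k)!}\,\partial_l^{2k}F_g .
\]
It follows that each $\mathcal R_{l,h}$ is locally independent of $V$. This holds first for rational $\mathbf m$, and then for all $\mathbf m$ by continuity.

\paragraph{The $\mathcal R_{l,h}$ vanish.} Near a reference model, $D_N=O(N^{-2})$ by Section \ref{s:ref}, so $\mathcal R_{l,0}=0$ there. By analyticity and Lemma \ref{le:segment}, $\mathcal R_{l,0}=0$ on $\cP$, whatever the bound on the degrees. That is, $\partial_l^2F_0=\log|C_{l,0}|$.

Let $\mathfrak A$ be the algebra of functions of the parameters generated by the $C_{l,0}^{\pm1}$ and by the following numbers. Take an $\w_{g,n}$ with $2g-2+n>0$, and apply in each variable one of the functionals $\int_{\infty_0}^{\infty_l}$ or $\Res_{\infty_i}x\,(\cdot)$. By Lemma \ref{le:var}, $\mathfrak A$ is closed under $\partial_l$. It contains $\partial_lF_g$ for $g\ge1$, and it contains $\partial_l^3F_0$. So $\mathcal R_{l,h}\in\mathfrak A$ for $h\ge1$.

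By the same lemma, to each $\mathcal R\in\mathfrak A$ corresponds a rational form $\Theta$, holomorphic at the $\infty_i$, such that $\delta\mathcal R=\cJ_\delta(\Theta)$ for all $\delta$. Take $\mathcal R=\mathcal R_{l,h}$ and $\delta V_1=x^k$. This gives $\Res_{\infty_0}x^k\Theta=0$ for every $k\ge1$, so $\Theta=0$. Hence $\mathcal R_{l,h}$ is invariant under all variations, including the dilation. But under the dilation it is homogeneous of degree $-2h$. So $\mathcal R_{l,h}=0$.

\paragraph{The $\varphi_g$ vanish.} All second differences of $D_N$ are now $O(N^{-2\bar g})$, for every $\bar g$. Applying this to \eqref{eq:phi} gives $\partial_l^2\varphi_g=0$ for all $l$, by induction on $g$. So $\varphi_g$ is locally a polynomial. It is homogeneous of negative degree, so it is zero. Thus $D_N=O(N^{-2\bar g})$ near each reference model.

\paragraph{Propagation.} Consider a function on a box of side $O(N)$ in $\mathbb Z^p$. Suppose that it is $O(\varepsilon)$ on one unit cube, and that its second differences in each coordinate direction are $O(\varepsilon)$. Extending one coordinate at a time shows that it is $O(N^{2p}\varepsilon)$ on the box.

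Cover the segment of Lemma \ref{le:segment} by a finite chain of overlapping neighbourhoods in $\cP$, each the product of a ball in $V$ and a box in $\mathbf m$. Going along the chain gives $D_N=O(N^{C-2\bar g})$ at the given model, with $C$ independent of $\bar g$. Since $\bar g$ is arbitrary, \eqref{eq:logZ} follows. \qed

\section{Conclusion}

The residue formula of \cite{PF}, with one new vertex for each additional sheet, gives the true asymptotic expansion of the Cauchy chain of any length. For non-constant polynomial potentials with non-negative coefficients, both the correlators and the partition function of \eqref{eq:chain} are expanded to all orders, without any further hypothesis.

Some cases are not covered. We have not expanded the partition function for several cuts, for $\beta\ne2$, or for $a_j\ne0$, although Theorem \ref{th:A} gives the correlators there. We have also not treated critical models, or the sum over filling fractions.

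\appendix

\section{Proof of the rough bounds}\label{a:conc}

We prove Proposition \ref{pr:conc}. Here $A_j$ may be unbounded.

\subsection{Concentration}

Let $L_j=N^{-1}\sum_{\lambda\in\Lambda_j}\delta_\lambda$, and let $\eta=N^{-K}$ with $K$ large and fixed. Spread each particle $\lambda$ uniformly over the circle of centre $\lambda$ and radius $\eta|\lambda|$ in the complex plane. Call the resulting measures $\tilde L_j$.

Circles of neighbouring species bound disjoint discs, so their mutual energy is unchanged. The mutual energy of two particles of the same species does not increase. The self-energy of a circle is $-\log(\eta|\lambda|)$. The logarithmic potential of $\mu_j$ is H\"older continuous, and harmonic off $S_j$. So for $K$ large, the integrand in \eqref{eq:Z} is at most
\begin{equation}\label{eq:upper}
e^{-\theta N^2\cE(\mu)+CN\log N}\;e^{-\theta N^2\cD}\prod_j\prod_{\lambda\in\Lambda_j}|\lambda|^{\tilde a_j-1},
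\end{equation}
where $\tilde a_j=a_j+1-\theta$ and
\[
\cD=\cQ(\tilde L-\mu)+\sum_j\int\phi_j\,dL_j\ge0 .
\]
The last product in \eqref{eq:upper} need not be integrable at $0$. We use part of $\cD$ to compensate.

For a signed measure $\nu$ of mass $0$, $2\pi I(\nu)$ is the Dirichlet integral of its potential. Gauss's law and the Cauchy--Schwarz inequality on circles give
\[
I(\nu)\ge\int_0^\eta\nu(\{|x|<s\})^2\,\frac{ds}s .
\]
Let $k_j(s)$ be the number of particles of species $j$ with $|\lambda|<s$, and put $\mathsf q(k)=\frac12\sum_{i=0}^p(k_{i+1}-k_i)^2$. We have $N\tilde L_j(\{|x|<s\})=k_j(s)$ outside a set of $ds/s$-measure $O(N\eta)$. Also $\mu_j(\{|x|<s\})=O(s^{1/r})$. So for $K$ large,
\[
N^2\cQ(\tilde L-\mu)\ge\int_0^\eta\mathsf q(k(s))\,\frac{ds}s-C .
\]

A vector $k\in\mathbb Z_{\ge0}^p$ is a sum of indicator functions of intervals, namely the components of its level sets. Their number is $\frac12\sum|k_{i+1}-k_i|$, which lies between $\frac1p\sum k_j$ and $\mathsf q(k)$. So by \eqref{eq:conv} there is a $\kappa\in(0,\theta)$ such that
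\[
(\theta-\kappa)\,\mathsf q(k)+\sum_j\tilde a_jk_j\ge\kappa\sum_jk_j\qquad\text{for all }k .
\]
Integrating against $ds/s$ on $(0,\eta)$ gives
\[
e^{-(\theta-\kappa)N^2\cQ(\tilde L-\mu)}\prod_j\prod_{\lambda\in\Lambda_j,\,|\lambda|<\eta}(|\lambda|/\eta)^{\tilde a_j}\le C\prod_{|\lambda|<\eta}(|\lambda|/\eta)^{\kappa}.
\]

Multiply \eqref{eq:upper} by $e^{\kappa N^2\cD}$ and use this inequality. The integral factorizes over the particles, and by (R3) each factor is at most $N^C$. In the other direction, apply Jensen's inequality with independent particles distributed according to the normalized restrictions of $\mu_j$ to the $A_{j,k}$. This gives $\log Z_N\ge-\theta N^2\cE(\mu)-CN\log N$. Together, these bounds prove the estimate for $\log Z_N$, and also
\begin{equation}\label{eq:expD}
\langle e^{\kappa N^2\cD}\rangle\le e^{CN\log N}.
\end{equation}

Since $I(\tilde L_j-\mu_j)\le C\cD$, a Lipschitz function $f$ on $\mathbb C$ supported in a fixed disc satisfies
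\begin{equation}\label{eq:lip}
\Big|\int f\,d(L_j-\mu_j)\Big|\le C\operatorname{Lip}(f)\,(\cD^{1/2}+\eta).
\end{equation}
For compact $A_j$, take $f(s)=1/(x-s)$, cut off near $s=x$ and near infinity. Then $\operatorname{Lip}(f)\le Cd(x)^{-2}$, and \eqref{eq:expD} gives the bound on the moments of $\xi$.

\subsection{Outliers}

Fix one particle $\lambda\in A_{j,k}$, and let $L'$ be the empirical measures of the others. Let $\mathcal G$ be the event that
\[
\Big|\int f\,d(L'_i-\mu_i)\Big|\le\varepsilon'
\]
for all $i$ and all $1$-Lipschitz $f$ with $|f(s)|\le\log(e+|s|)$. By \eqref{eq:lip} and the growth of $\phi_i$, this event occurs when $\cD$ is small and $N$ is large. By \eqref{eq:expD}, its complement has probability $O(e^{-c'N^2})$ for some $c'>0$.

Given the other particles, $\lambda$ has a density proportional to $|\lambda|^{a_j}e^{-\theta N\hat\phi(\lambda)}$, where
\[
\hat\phi(\lambda)=V_j(\lambda)-\int\log|\lambda-s|\,d(2L'_j-L'_{j-1}-L'_{j+1})(s).
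\]
Suppose that $\lambda$ is at distance at least $\varepsilon$ from $S_j$. Then $|\lambda|\ge\varepsilon$, because $0\in S_j$. Use the test function
\[
f(s)=\log\frac{\max(|\lambda-s|,\varepsilon)}{1+|\lambda|}.
\]
After division by a constant $C_\varepsilon$ it is admissible in the definition of $\mathcal G$. The maximum has no effect on $S_j$ or on $A_{j\pm1}$, and on $A_j$ it works in our favour. So on $\mathcal G$ we have $\hat\phi(\lambda)\ge\ell_{j,k}+\phi_j(\lambda)-C_\varepsilon\varepsilon'$.

For the normalizing integral, take a smooth probability density supported inside $S_j\cap A_{j,k}$. On $\mathcal G$, the average of $\hat\phi$ against it is at most $\ell_{j,k}+C\varepsilon'$. By Jensen's inequality, the normalizing integral is at least $C^{-1}e^{-\theta N(\ell_{j,k}+C\varepsilon')}$.

By (R3), for $\varepsilon'$ small, the conditional probability that $\lambda$ is at distance at least $\varepsilon$ from $S_j$ is exponentially small on $\mathcal G$. A union bound over the particles ends the proof. \qed

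\section{Regularity for monotone potentials}\label{a:reg}

We prove Proposition \ref{pr:reg}. We use the following result of Hardy and Kuijlaars \cite[Theorem 2.6 and Corollary 2.7]{HK}. If
\[
V_j(x)-\tfrac12(2t_j-t_{j-1}-t_{j+1})\log(1+x^2)
\]
is bounded below for each $j$, then $\cE$ has a unique minimizer $\mu$. Here $\cE$ is written as the sum of the integrals of these functions and an energy on the sphere, which is bounded below. In our case these functions grow at least like a positive multiple of $\log|x|$. So $\mu$ has finite logarithmic moments. By Lemma \ref{le:curve}, $\mu_j$ has a density that is locally bounded away from $0$ and $O(|x|^{-p/r})$ near $0$.

Fix $j$, and reflect so that $A_j=[0,\infty)$. Then $\mu_j$ is the scalar equilibrium measure of mass $t_j$ in the continuous field
\[
U(x)=V_j(x)+\int\log(x+|s|)\,d(\mu_{j-1}+\mu_{j+1})(s).
\]
The function $xU'(x)$ is analytic and increasing on $(0,\infty)$. It is $O(x^{1/r})$ at $0$, and its limit at infinity exceeds $2t_j$.

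We write $\mu_j$ as a superposition of arcsine laws, a classical device (see \cite[Chapter IV]{ST}). Let $\varpi_s=dx/(\pi\sqrt{x(s-x)})$ on $[0,s]$, and put $\tau(s)=\frac12\int xU'(x)\,d\varpi_s(x)$. By scaling, $\tau'>0$. Also $\tau(0+)=0$ and $\tau(\infty)>t_j$. Define $b$ by $\tau(b)=t_j$. Abel's inversion formula gives
\[
U'(x)=2\int_0^x\frac{\tau'(s)\,ds}{\sqrt{x(x-s)}} .
\]
The principal value Stieltjes transform of $\varpi_s$ vanishes on $(0,s)$ and equals $1/\sqrt{x(x-s)}$ for $x>s$. So for the measure $\int_0^b\varpi_s\,\tau'(s)\,ds$, we have $\phi_j'=0$ on $(0,b)$ and $\phi_j'>0$ on $(b,\infty)$. Moreover $x\phi_j'(x)$ has a positive limit at infinity, possibly infinite. These are the variational conditions, so this measure is $\mu_j$. Its density is
\[
\rho_j(x)=\frac1{\pi\sqrt x}\int_x^b\frac{\tau'(s)\,ds}{\sqrt{s-x}} .
\]
This proves (R1), (R3), and (R2) away from the origin. It also shows that $\rho_j\ge C^{-1}x^{-1/2}$ near $0$.

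By Lemma \ref{le:curve}, $y$ is now a meromorphic function of $x^{1/r}$ near $\alpha_0$, with a pole of order at most $p$. So $\rho_j=\sum_{k\ge1}\rho_{j,k}|x|^{k/r-1}$ near $0$. Let $k$ be the least index for which some $\rho_{j,k}\ne0$. Then all $\rho_{j,k}\ge0$, and $\nu=k/r\le\frac12$ by the lower bound. For $x>0$,
\[
\mathrm{p.v.}\!\int_0^\infty\frac{s^{\nu-1}ds}{x-s}=\pi\cot(\pi\nu)\,x^{\nu-1},\qquad\int_0^\infty\frac{s^{\nu-1}ds}{x+s}=\frac{\pi\,x^{\nu-1}}{\sin\pi\nu}.
\]
So the leading term of the equation $\phi_j'=0$ at the origin is
\[
2\cos(\pi\nu)\,\rho_{j,k}=\rho_{j-1,k}+\rho_{j+1,k}.
\]
Multiplying by $\sin(\pi j/r)$ and summing over $j$ gives $\cos\pi\nu=\cos(\pi/r)$. Hence $k=1$, and $\rho_{j,1}$ is a positive multiple of $\sin(\pi j/r)$. This completes (R2). \qed

\section{Details of two computations}\label{a:comp}

\subsection{The variation of $F_1$}\label{a:F1}

By \eqref{eq:TR} and \eqref{eq:Jres},
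\[
\cJ_\delta\w_{1,1}=-\sum_\alpha\Res_{q\to\alpha}\delta\Phi(q)\sum_{q'\in\mathfrak f_\alpha(q)}\frac{B(q,q')}{\w(q',q)} .
\]
The constant in $\delta\Phi$ is irrelevant at each $\alpha$.

\paragraph{The origin.} Put $x=s^r$, so that $v=c's+O(s^2)$, where $c'/c$ is a fixed root of unity. Then $\delta\Phi=r\,\delta c'\,s+O(s^2)$. The leading term of the inner sum is
\[
\frac{ds}{rc's^2}\sum_{\vartheta^r=1,\ \vartheta\ne1}\frac{\vartheta}{(\vartheta-1)^3}=\frac{r^2-1}{24}\,\frac{ds}{rc's^2}.
\]
So $\alpha_0$ contributes $-\frac{r^2-1}{24}\,\delta\log c$.

\paragraph{The soft edges.} This is the usual genus one computation \cite{EKK,EO}. Write $y\,dx=\tilde y\,dX$ with $\tilde y=-xv$. Put $X=X(\alpha)+s^2/2$ and $\tilde y=\sum_k\tilde y_ks^k$. Let $\mathcal S$ be the Schwarzian derivative $\{z,s\}$ at $s=0$, and let $P$ be the variation of $X$ at fixed $z$. Then
\[
\frac{B(s,-s)}{\w(-s,s)}=\frac{ds}{8\tilde y_1s^4}\Big(1+\Big(\frac{2\mathcal S}3-\frac{\tilde y_3}{\tilde y_1}\Big)s^2+O(s^4)\Big).
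\]
The odd part of $\delta\Phi$ is
\[
-P(\alpha)\,\tilde y_1s+\big(\tfrac13\delta\tilde y_1-P(\alpha)\,\tilde y_3\big)s^3+O(s^5).
\]
So $\alpha$ contributes $-\frac1{24}\big(\delta\log\tilde y_1-2\mathcal SP(\alpha)\big)$.

Let primes denote $d/dz$, and evaluate everything at $\alpha$. Then
\[
\tilde y_1=-\frac{xv'}{\sqrt{X''}},\qquad \mathcal S=\frac{(X''')^2-X''X''''}{4(X'')^3},\qquad \delta\big(X''(\alpha)\big)=P''-\frac{X'''P'}{X''}.
\]
Hence
\[
\delta\log\tilde y_1-2\mathcal SP=\delta\log(xv')-\frac12\Res_{z\to\alpha}\frac{X'P''-X'''P}{(X')^2}\,dz .
\]
Since $\deg P<r$, the last fraction is $O(z^{-2})$ at infinity, and its residues add up to zero. The total is $\delta F_1$, with $F_1$ as in \eqref{eq:Fg}.

\subsection{The reference integral}\label{a:ref}

The integral \eqref{eq:ref} is related to the $A_n$ Selberg integrals of \cite{War}; we evaluate it directly. By scaling we may take $N=1$, so that the $m_l$ are integers. We use positive variables. Insert small generic exponents $a_j$, and put $a_{jl}=a_j+\dots+a_l$.

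For $n$ variables $x_i$ and $n-m$ variables $s_k$, the Cauchy--Vandermonde identity is
\[
\frac{\Delta(x)\Delta(s)}{\prod_{i,k}(x_i+s_k)}=\pm\det\Big[1,\ x_i,\ \dots,\ x_i^{m-1},\ \frac1{x_i+s_1},\ \dots,\ \frac1{x_i+s_{n-m}}\Big].
\]
In this determinant we may subtract from $1/(x+s)$, for $s>1$, its Taylor polynomial in $x$ of degree $m-1$. For non-integer $\nu\in(-1,m)$, the integral of the modified kernel against $s^\nu ds$ converges. It equals $-\pi x^\nu/\sin\pi\nu$, modulo polynomials of degree less than $m$.

Put $\mathcal N_j=\{a_{jl}+k:\ j\le l\le p,\ 0\le k<m_l\}$. We integrate out the species $p,p-1,\dots,2$ in turn, using Andr\'eief's identity. Integrating out species $j+1$ produces the factor $\prod_{\nu\in\mathcal N_{j+1}}\pi/|\sin\pi\nu|$. It leaves the weight $\pm\Delta(x)\det[x_i^\nu]_{\nu\in\mathcal N_j}$ on species $j$. The exponents are in the allowed range because $m_{j+1}<m_j$. The last integral is
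\[
\big|\det[\Gamma(\nu+k+1)]\big|=|\Delta(\mathcal N_1)|\prod_{\nu\in\mathcal N_1}\Gamma(\nu+1).
\]

The integral is log-convex in $a$ and finite for all small generic $a$, so it is continuous at $a=0$. Let $a\to0$. The exponents with a given $l$ contribute $G(m_l+1)^2$. For $k<l$, combine the differences between the groups $k$ and $l$ with the $m_l$ factors $\pi/|\sin\pi a_{k+1,l}|$. They contribute
\[
\prod_{i=0}^{m_l-1}i!\,(m_k-1-i)!=\frac{G(m_l+1)\,G(m_k+1)}{G(m_k-m_l+1)} .
\]
The product of all these factors is \eqref{eq:ref}.

\begin{thebibliography}{99}\small
\bibitem{APS} S. Albeverio, L. Pastur, M. Shcherbina, On the $1/n$ expansion for some unitary invariant ensembles of random matrices, Comm. Math. Phys. 224 (2001).
\bibitem{BBKN} R. Belliard, V. Bouchard, R. Kramer, T. Nelson, Highest weight vectors, shifted topological recursion and quantum curves, arXiv:2412.09120.
\bibitem{BB} M. Bertola, T. Bothner, Universality conjecture and results for a model of several coupled positive-definite matrices, arXiv:1407.2597.
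\bibitem{BGS} M. Bertola, M. Gekhtman, J. Szmigielski, The Cauchy two-matrix model, arXiv:0804.0873.
\bibitem{BGS2} M. Bertola, M. Gekhtman, J. Szmigielski, Cauchy--Laguerre two-matrix model and the Meijer-G random point field, Comm. Math. Phys. 326 (2014).
\bibitem{BP} M. Bertola, A. Prats Ferrer, Topological expansion for the Cauchy two-matrix-model, arXiv:0903.2512.
\bibitem{BBCCN} G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, Higher Airy structures, $\mathcal W$ algebras and topological recursion, arXiv:1812.08738.
\bibitem{BBCKS} G. Borot, V. Bouchard, N. Chidambaram, R. Kramer, S. Shadrin, Taking limits in topological recursion, arXiv:2309.01654.
\bibitem{BGG} G. Borot, V. Gorin, A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
\bibitem{BG1} G. Borot, A. Guionnet, Asymptotic expansion of beta matrix models in the one-cut regime, arXiv:1107.1167.
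\bibitem{BG2} G. Borot, A. Guionnet, Asymptotic expansion of beta matrix models in the multi-cut regime, arXiv:1303.1045.
\bibitem{BGK} G. Borot, A. Guionnet, K. Kozlowski, Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction, arXiv:1312.6664.
\bibitem{BE} V. Bouchard, B. Eynard, Think globally, compute locally, JHEP 02 (2013) 143.
\bibitem{BHLMR} V. Bouchard, J. Hutchinson, P. Loliencar, M. Meiers, M. Rupert, A generalized topological recursion for arbitrary ramification, Ann. Henri Poincar\'e 15 (2014).
\bibitem{CKR} S. Chiantese, A. Klemm, I. Runkel, Higher order loop equations for $A_r$ and $D_r$ quiver matrix models, arXiv:hep-th/0311258.
\bibitem{EM} N. Ercolani, K. McLaughlin, Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration, Int. Math. Res. Not. (2003).
\bibitem{EKK} B. Eynard, A. Kokotov, D. Korotkin, Genus one contribution to free energy in Hermitian two-matrix model, Nucl. Phys. B 694 (2004).
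\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007).
\bibitem{HK} A. Hardy, A. Kuijlaars, Weakly admissible vector equilibrium problems, J. Approx. Theory 164 (2012), arXiv:1110.6800.
\bibitem{KMMMP} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, S. Pakuliak, Conformal matrix models as an alternative to conventional multi-matrix models, Nucl. Phys. B 404 (1993).
\bibitem{Kos} I. Kostov, Gauge invariant matrix model for the $\hat A$-$\hat D$-$\hat E$ closed strings, Phys. Lett. B 297 (1992).
\bibitem{MMS} M. Ma\"{\i}da, \'E. Maurel-Segala, Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices, Probab. Theory Related Fields 159 (2014).
\bibitem{PF} A. Prats Ferrer, New recursive residue formulas for the topological expansion of the Cauchy Matrix Model, arXiv:0912.2984.
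\bibitem{ST} E. Saff, V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{War} S. O. Warnaar, A Selberg integral for the Lie algebra $A_n$, Acta Math. 203 (2009).
\end{thebibliography}

\end{document}
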